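\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\title{A Note On the Lower Bound for Universal Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider point sets on which every planar graph with $n$ vertices can be drawn with straight edges and without crossings.
Scheucher, Schrezenmaier, and Steiner proved that such a set has at least $(1.293-o(1))n$ points, even if only stacked triangulations have to be drawn.
We first give a short proof of their theorem.
It builds a single graph greedily, and it uses only the binomial theorem and the bound $3n-6$ on the number of edges of a planar graph.

We then show that adding at most three random vertices to each face of the greedy graph raises the constant to $1.343$.
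\end{abstract}

\section{Introduction}

A \emph{drawing} of a graph $G$ on a set $P$ of points in the plane is an injective map $V(G)\to P$ such that the edges, taken as straight segments, neither cross nor pass through other vertices.
The set $P$ is \emph{$n$-universal} for a class of graphs if each $n$-vertex member of the class has a drawing on~$P$.
Following~\cite{SSS}, we write $f_p(n)$ and $f_s(n)$ for the least size of such a set for planar graphs and for stacked triangulations, respectively.

\begin{definition}[Stacked Triangulations]
To \emph{stack} a vertex into a face of a plane triangulation, possibly the outer one, is to add a vertex in that face and join it to the three corners.
The graphs that arise from a triangle by a sequence of such steps are the \emph{stacked triangulations}.
\end{definition}

The first step produces $K_4$.
Every step adds three edges and replaces one face by three faces through the new vertex.
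Thus a stacked triangulation on $k\ge4$ vertices has $3k-6$ edges and $2k-4$ faces, no two of which have the same three corners.

\medskip

The grid drawings of de~Fraysseix, Pach, and Pollack~\cite{DFPP} give $f_p(n)=O(n^2)$, and Bannister, Cheng, Devanny, and Eppstein~\cite{BCDE} brought the leading constant down to~$1/4$.
Fulek and T\'oth~\cite{FT} showed that $f_s(n)=O(n^{3/2}\log n)$.
A recent preprint of Gordon~\cite{Gor} gives $f_p(n)\le n^{1+o(1)}$.

In the other direction, Chrobak and Karloff~\cite{CK} proved that $f_p(n)$ exceeds $n$ by a constant factor for large~$n$.
Kurowski~\cite{Kur} obtained the factor $1.235$ by counting stacked triangulations.
With a similar count, Cardinal, Hoffmann, and Kusters~\cite{CHK} showed that $f_s(n)>n$ for $n\ge15$.
Scheucher, Schrezenmaier, and Steiner~\cite{SSS} deduced from the lemmas of~\cite{CHK} that $f_p(n)\ge f_s(n)\ge(1.293-o(1))n$, which to our knowledge is the best bound so far.
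(They also settled the case $n=11$ by computer search; that result is not treated here.)
Steiner~\cite{Ste} later used a probabilistic form of the same lemmas to find small collections of graphs with no simultaneous embedding.
The central question is still open.

\begin{question}[cf.~\cite{Gor}]\label{q:linear}
Is $f_p(n)=O(n)$?
\end{question}

\section{Outline}

In Section~\ref{sec:first} we give a self-contained proof of the lower bound from~\cite{SSS}.

\begin{theorem}[{\cite[Theorem~1]{SSS}}]\label{thm:main}
Let $\alpha=1.293\ldots$ be the number greater than $1$ with $\alpha^\alpha=2(\alpha-1)^{\alpha-1}$.
Then $f_s(n)\ge(\alpha-o(1))n$.
\end{theorem}

The known proof sets up a family of labeled stacked triangulations and enumerates it.
By following the triangular regions of a drawing, it shows that a member of the family can be reconstructed from the positions of its vertices \cite[Lemmas~1 and~2]{CHK}.
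It then passes from bijections to injections and applies Stirling's formula.

We instead grow one graph, always stacking into the face that leaves the fewest drawings.
This needs no family of graphs and no reconstruction.
An edge count replaces the analysis of regions, and one term of a binomial expansion replaces Stirling's formula.
The underlying comparison of $2k-4$ faces with the number of unused points is due to \cite{Kur,CHK,SSS}, and we reach the same inequality as~\cite{SSS}.
The greedy choice can be viewed as the method of conditional expectations applied to their count.

In Section~\ref{sec:second}, which is not needed for Theorem~\ref{thm:main}, we use the greedy graph to improve the constant.

\begin{theorem}\label{thm:better}
Let $\gamma=2+\frac52\left(\frac{50}{69}\right)^2$ and $\beta=\log 5/\log\gamma=1.343\ldots$.
Then $f_s(n)\ge(\beta-o(1))n$.
In particular, $f_s(n)>4n/3$ for all large~$n$.
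\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:first}

\begin{lemma}\label{lem:greedy}
Let $P$ be a set of $m$ points and let $4\le n\le m$.
Some stacked triangulation on $n$ vertices has at most $16n^3\,2^{-n}\binom mn$ drawings on~$P$.
\end{lemma}

\begin{proof}
Let $T$ be a stacked triangulation with $k\ge4$ vertices and $d$ drawings on~$P$.
We can stack a new vertex $v$ into any of its $2k-4$ faces.
A drawing of the resulting graph consists of a drawing of $T$ and an unused point for~$v$, and there are $d(m-k)$ such pairs.
Moreover,
\begin{equation}\label{eq:one}
\text{a drawing of $T$ and a point for $v$ work for at most one face.}
\end{equation}
Otherwise $v$ could be joined to four vertices of $T$ without crossings, giving a planar graph with $k+1$ vertices and $3k-2>3(k+1)-6$ edges.
Hence some face leaves at most $d\cdot\frac{m-k}{2k-4}$ drawings.

Start from $K_4$, which has at most $m(m-1)(m-2)(m-3)$ drawings, and choose such a face for $k=4,\dots,n-1$.
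The number of drawings of the final graph is at most
\[
\frac{m(m-1)\cdots(m-n+1)}{2^{n-4}(n-3)!}\le 16n^3\,2^{-n}\binom mn. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be a set of $m$ points that is $n$-universal for stacked triangulations, where $n\ge4$.
The graph from Lemma~\ref{lem:greedy} has at least one drawing on~$P$.
The binomial theorem gives $\binom mn(\alpha-1)^{m-n}\le\alpha^m$, so by the definition of~$\alpha$,
\[
\frac1{16n^3}\le 2^{-n}\binom mn
\le\frac{(\alpha-1)^{(\alpha-1)n}}{\alpha^{\alpha n}}\cdot\frac{\alpha^m}{(\alpha-1)^{m-n}}
=\Bigl(\frac{\alpha}{\alpha-1}\Bigr)^{m-\alpha n}.
\]
Taking logarithms yields $m\ge\alpha n-O(\log n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:better}}\label{sec:second}

Lemma~\ref{lem:greedy} counts every possible position of a new vertex.
For the last vertices added to a face, it only matters whether some position exists.
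We therefore stop the greedy process early and finish the faces separately.
Planting small graphs into the faces of a skeleton is an idea from the construction of non-embeddable collections in~\cite{CHK}, where it is also observed that two points support at most two of the three fillings of size~$2$ defined below.

\begin{definition}[Fillings and Extensions]
Let $F$ be a face of a stacked triangulation~$T$.
A \emph{filling} of $F$ of \emph{size} $j\in\{0,1,2,3\}$ is a sequence of $j$ stacking steps, each into a face contained in~$F$.
Its \emph{weight} is $1$ if $j\le2$ and $\frac12$ if $j=3$.
An \emph{extension} of $T$ is a choice of one filling for every face, and its weight is the product of their weights.
\end{definition}

A face has $1$, $1$, $3$, and $15$ fillings of sizes $0$, $1$, $2$, and $3$, respectively.
Every extension defines a stacked triangulation containing~$T$.
Different extensions are counted separately even if their graphs are isomorphic.

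We use Whitney's theorem~\cite{Whi} in the following form: in every crossing-free drawing of a triangulation with at least four vertices, the faces are bounded by the same triangles.

\begin{lemma}\label{lem:weights}
Fix a drawing of a stacked triangulation $T$ with $k\ge4$ vertices on a set $P$ of $m$ points.
The extensions of $T$ that have a drawing on $P$ agreeing with the fixed one have total weight at most~$2^{m-k}$.
\end{lemma}

\begin{proof}
Each face $F$ of $T$ corresponds to one open region of the fixed drawing, possibly the unbounded one.
Let $r_F$ be the number of points of $P$ in this region, so that $\sum_F r_F\le m-k$.

The new vertices of a nonempty filling of $F$ induce a connected graph, and the first of them is adjacent to all three corners of~$F$.
They must therefore be drawn in the region of~$F$.
Thus no filling of size greater than $r_F$ can occur.
At most $r_F!$ fillings of size exactly $r_F$ can occur because, by repeated use of~\eqref{eq:one}, the order in which the $r_F$ points are used determines the filling.
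The total weight of the fillings that can occur in $F$ is therefore bounded as follows:
\[
\begin{array}{c|c|c|c|c|c}
r_F & 0 & 1 & 2 & 3 & \ge4\\ \hline
\text{bound} & 1 & 1+1 & 1+1+2 & 1+1+3+6/2 & 1+1+3+15/2
\end{array}
\]
Each entry is at most $2^{r_F}$.
Multiplying over all faces proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:better}]
Let $n$ be large, and let $P$ be a set of $m$ points that is $n$-universal for stacked triangulations.
Smaller stacked triangulations also have drawings on~$P$, since further stacking brings them to $n$ vertices.
Put $k=\lfloor\frac{69}{131}(n-n^{2/3})\rfloor$ and let $T$ be the $k$-vertex graph given by Lemma~\ref{lem:greedy}.
Let $W$ be the total weight of the extensions of $T$ with at most $n$ vertices.
Summing Lemma~\ref{lem:weights} over the drawings of $T$ gives
\begin{equation}\label{eq:upper}
W\le 16k^3\,2^{-k}\binom mk 2^{m-k}.
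\end{equation}

To bound $W$ from below, fill the faces of $T$ independently at random.
A filling of size $j$ and weight $w$ is chosen with probability $w\,5^{-j}/Z$, where
\[
Z=1+\frac15+\frac3{25}+\frac{15}{250}=\frac{69}{50}.
\]
The expected size of a filling is $\left(\frac15+\frac6{25}+\frac{45}{250}\right)/Z=\frac{31}{69}$.
So the number $N$ of vertices of the random extension has expectation
\[
k+\tfrac{31}{69}(2k-4)=n-n^{2/3}+O(1)
\]
and variance $O(n)$.
By Chebyshev's inequality, $n-2n^{2/3}\le N\le n$ with probability at least~$\frac12$.
An extension with weight $w$ and $N$ vertices is chosen with probability $w\,5^{k-N}Z^{4-2k}$, and hence
\begin{equation}\label{eq:lower}
\tfrac12\le W\cdot 5^{\,k-n+2n^{2/3}}Z^{4-2k}.
\end{equation}
Since $\gamma=2+5/(2Z^2)$, inequalities \eqref{eq:upper} and~\eqref{eq:lower} and the binomial theorem give
\[
5^{\,n-2n^{2/3}}\le 32Z^4k^3\binom mk\Bigl(\frac5{2Z^2}\Bigr)^k2^{m-k}\le 32Z^4n^3\,\gamma^m.
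\]
Taking logarithms yields $m\ge\beta n-O(n^{2/3})$.
Finally, $\beta>4/3$ because $\gamma<10/3$ and $(10/3)^4<5^3$.
\end{proof}

\section{Discussion}

The numbers in Section~\ref{sec:second} were chosen to be easy to check by hand.
We have not optimized the weights or the largest size of a filling.

Both proofs depend on the fact that the greedy step reduces the number of drawings once the faces outnumber the unused points, that is, once $k$ exceeds roughly $m/3$.
For $m\ge3n$ this stage is never reached, so a negative answer to Question~\ref{q:linear} seems to require a different idea.

\end{document}
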